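\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{slemma}{Lemma}
\renewcommand{\theslemma}{S.\arabic{slemma}}

\newcommand{\fo}{f^{\circ}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PX}{\mathcal{P}_X}
\newcommand{\err}{\mathcal{E}}
\newcommand{\nn}{\mathcal{FNN}}
\newcommand{\fls}{\hat f_{\mathrm{ls}}}
\newcommand{\fcl}{\hat f_{\mathrm{cl}}}
\newcommand{\fto}{\hat f_{\mathrm{to}}}
\newcommand{\rad}{\operatorname{rad}}

\title{\bf Exact Minimax Rates of Deep Regression\\ for Repeated Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

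\begin{document}
\maketitle

\begin{abstract}
Yan, Yao and Zhou showed that deep ReLU networks estimate a mean function from
repeated measurements at the minimax rate up to logarithmic factors, when the
tails are sub-exponential and the subjects are sampled about equally often.
We remove the logarithms and the balance condition, and replace exponential
moments by a bounded variance function. We first prove an oracle inequality in
terms of the same Rademacher fixed point, with no logarithmic factor. We then
determine the minimax risk, up to constants, for arbitrary sampling frequencies
$m_1\ge\dots\ge m_n$. For $s$-H\"older functions of $d$ variables it is
$\max_{0\le k\le n}\{k+(\sum_{i>k}m_i)^{2s/(2s+d)}\}^{-1}$.
Analogous formulas hold for anisotropic smoothness, hierarchical compositions and
manifold support. One estimator, built from fully connected networks with
unrestricted parameters, attains all these rates adaptively. Under pointwise
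sub-exponential tails, weighted least squares with validation suffices.
\end{abstract}

\section{Introduction}
\subsection{Literature Review}
In longitudinal, panel and functional data, each of $n$ independent subjects
contributes several dependent measurements. With $m$ measurements per subject,
the risk of estimating the mean function passes from a nonparametric rate in $nm$
to the rate $n^{-1}$ as $m$ grows \citep{cy,zw16}. \citet{yyz} extended this theory
to deep neural networks (DNNs). Their Theorem 2.1 bounds the risk of least squares
over a bounded class by a multiple of
\begin{equation}\label{eq:old}
\text{approximation error}+n^{-1}+\{r^*_{nm}+(nm)^{-1}\}(\log nm)^2,
\end{equation}
where $r^*_{nm}$ is a Rademacher fixed point. For $s$-H\"older functions on
$[0,1]^d$ and fully connected networks with unrestricted parameters, they deduce
the rate $n^{-1}+(nm)^{-2s/(2s+d)}(\log nm)^{16s/(2s+d)}$.

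Two recent papers are closest to ours. \citet{li} proved a weighted oracle
inequality for general convex losses and unequal sampling frequencies. It uses
sup-norm entropy and assumes uniformly bounded subject effects. For independent
data with Gaussian noise, \citet{nagler} obtained the sharp approximation rate and
the exact minimax rate on H\"older balls, using networks with bounded parameters.
This extends the univariate Lipschitz result of \citet{ob}. Combining \citet{li}
with \citet{nagler} already removes the logarithms from the H\"older rate when both
the subject effects and the network parameters are bounded, and we do not claim
that case as new. The combination covers neither Gaussian subject effects nor the
networks of \citet{yyz}, whose sup-norm entropy is infinite. For anisotropic
classes, \citet{yf} obtained rates that are optimal up to logarithms.

For unequal sampling frequencies, \citet{zw18} optimized the weights of local
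linear smoothers, and our weights follow the same variance balancing principle.
\citet{gs} gave a lower bound in terms of the arithmetic mean of the frequencies,
which their upper bounds match under conditions on the design. \citet{ccv}
described minimax rates for heterogeneous servers under privacy constraints by a
fixed point equation.

\subsection{Challenges of Exact Rates for Repeated Measurements}
The logarithms in \eqref{eq:old} cannot simply be deleted. We show that they are
necessary for least squares when complexity is measured by $r^*_{nm}$. They are
also necessary for every estimator when the tails are controlled only on average
over the design. A pointwise moment condition is thus needed, together with either
another estimator or another measure of complexity.

Heavy tails raise a second difficulty. Robust procedures that treat subjects as
independent blocks have error probabilities of order $e^{-cn}$ at best, whereas
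the entropy of the relevant networks can be much larger than $n$. We instead
condition on the subject effects and on the unordered design. The remaining
randomness is controlled by an inequality for permanents, and the variation
between subjects is handled separately at each design point.

\subsection{Our Contributions}
\begin{enumerate}[(1)]
\item We prove \eqref{eq:old} without logarithms under bounded variances, for an
estimator based on pairwise tests (Theorem \ref{thm:fix}). In terms of empirical
covering numbers, a bound without logarithms also holds for a clipped form of least
squares, and for least squares itself under exponential tails
(Theorem \ref{thm:cov}).
\item We find the minimax rate for arbitrary sampling frequencies and attain it by
DNNs, including DNNs with unrestricted parameters (Theorems \ref{thm:up} and
\ref{thm:low}). Table \ref{tab} compares this with earlier rates.
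\item We prove a sharp approximation bound for compositions of anisotropic
H\"older functions. It gives exact rates for the three main low-dimensional
structures of \citet{yyz}, and one estimator attains them all
(Theorems \ref{thm:app}--\ref{thm:ada}).
\end{enumerate}

\begin{table}[htbp]
\centering\scriptsize
\caption{DNN rates on H\"older balls. The last column is the factor multiplying
the nonparametric rate.}\label{tab}
\begin{tabular}{lllll}
\toprule
 & Frequencies & Random parts & Parameters & Extra factor\\
\midrule
\citet{yyz} & $m_i\asymp m$ & sub-exponential on average & unrestricted & $(\log nm)^{16s/(2s+d)}$\\
\citet{li} & $m_i=m$ & bounded subject effects & bounded, sparse & $(\log nm)^3$\\
\citet{nagler} & $m_i=1$ & Gaussian noise & bounded & none\\
This paper & arbitrary & bounded variance & unrestricted, see \eqref{eq:shape} & none\\
\bottomrule
\end{tabular}
\end{table}

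\subsection{Organization}
Section \ref{sec:model} defines the estimators and states the oracle inequalities.
Section \ref{sec:holder} treats H\"older functions, Section \ref{sec:curse} treats
low-dimensional structures and adaptation, and Section \ref{sec:disc} describes
what remains open. All proofs are in the Supplement that follows.

\section{Model Estimation and Oracle Inequalities}\label{sec:model}
\subsection{Model and Estimation}
We observe $(X_{ij},Y_{ij})$ with
\begin{equation}\label{eq:model}
Y_{ij}=\fo(X_{ij})+U_i(X_{ij})+\epsilon_{ij},\qquad 1\le i\le n,\ 1\le j\le m_i,
\end{equation}
where $m_1\ge\dots\ge m_n\ge1$ are deterministic. The $X_{ij}$ are i.i.d.\ from an
unknown distribution $\PX$ on $[0,1]^d$. The $U_i$ are i.i.d.\ copies of a centered,
jointly measurable process, and the $\epsilon_{ij}$ are independent and centered.
The three families are independent. We write $\|\cdot\|$ for the norm of $L^2(\PX)$
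and $\err(\hat f)=\E\|\hat f-\fo\|^2$. As usual, suprema and selections are assumed
measurable. The letters $c$ and $C$ denote positive constants that may change from
line to line and never depend on $n$ or on the $m_i$.

Let $\F$ be a class of functions bounded by $B$. Choose integers $1\le k_i\le m_i$,
the total weights given to the subjects, and put
\[
N=\sum_ik_i,\qquad \nu=N^{-2}\sum_ik_i^2\ \ge\ N^{-1}.
\]
If $k_i=m_i=m$, then $N=nm$ and $\nu=1/n$. For an odd function $\psi$ and
$\lambda>0$, two candidates are compared by the antisymmetric statistic
\[
T(f,g)=\frac1{\lambda N}\sum_{i=1}^n\frac{k_i}{m_i}\sum_{j=1}^{m_i}
\psi\Big(\lambda\big[\{Y_{ij}-f(X_{ij})\}^2-\{Y_{ij}-g(X_{ij})\}^2\big]\Big).
\]
Consider any $\hat f\in\F$ such that
\begin{equation}\label{eq:minmax}
\sup_{g\in\F}T(\hat f,g)\le\inf_{f\in\F}\sup_{g\in\F}T(f,g)+B^2/N .
\end{equation}
For $\psi(t)=t$ this is the \emph{weighted least squares estimator} $\fls$, and
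$\lambda$ plays no role. When $k_i/m_i$ is constant, it is the pooled estimator of
\citet{yyz}. For $\psi(t)=\max\{-1,\min(t,1)\}$ and $\lambda=10^{-4}B^{-2}$ we call
it the \emph{clipped estimator} $\fcl$. Min-max criteria of this kind are due to
\citet{ac}.

The \emph{tournament estimator} $\fto$ is a multiscale version of the T-estimators
of \citet{birge}; see also \citet{lm} for tournaments under heavy tails. Keep only
the first $k_i$ measurements of subject $i$ and form the clipped statistic $T$ from
them. Let $P_N$ be the empirical measure of the $N$ retained design points, with
norm $\|\cdot\|_N$. For $l\ge0$ let $\delta_l=2^{1-l}B$, let $\mathcal G_l$ be a
maximal $\delta_l/100$-separated subset of $(\F,\|\cdot\|_N)$, and let
$\pi_l:\F\to\mathcal G_l$ be a nearest point map. These are chosen as functions of
$P_N$ alone. If $\delta_l/2<\|f-g\|_N\le\delta_l$, we say that $f$ \emph{beats} $g$
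when $T(\pi_lg,\pi_lf)\ge0$. Then $\fto$ is any element of $\F$ minimizing
\[
\rad(g)=\sup\{\|f-g\|_N: f\in\F\text{ beats }g\},\qquad \sup\emptyset=0,
\]
up to an error $BN^{-1/2}$.

Finally, $\nn(d,L,W,B,\beta)$ denotes the fully connected ReLU networks on $[0,1]^d$
with $L$ hidden layers of width at most $W$, with weights and biases bounded in
absolute value by $\beta\in[1,\infty]$, and with output truncated to $[-B,B]$.
The class of \citet{yyz} corresponds to $\beta=\infty$.

\subsection{Oracle Inequalities}
\begin{assumption}[Boundedness]\label{a:bd}
For a known $B\ge1$, $\|\fo\|_\infty\le B$ and $\|f\|_\infty\le B$ for all $f\in\F$.
\end{assumption}
\begin{assumption}[Bounded variance]\label{a:var}
$\E U_1(x)^2\le B^2$ for all $x$, and $\E\epsilon_{ij}^2\le B^2$.
\end{assumption}
\begin{assumption}[Exponential tails]\label{a:exp}
$\E e^{|U_1(x)|/B}\le2$ for all $x$, and $\E e^{|\epsilon_{ij}|/B}\le2$.
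\end{assumption}

Assumption \ref{a:exp} is used only for least squares. Its \emph{averaged form}
replaces the first inequality by $\E e^{|U_1(X_{11})|/B}\le2$. This is the tail
condition of \citet{yyz}, reading the bound $1$ printed there as $2$.

We use two measures of complexity. Let $X_1,\dots,X_N$ be i.i.d.\ from $\PX$, let
$\sigma_t$ be independent random signs, and put $R_Nh=N^{-1}\sum_t\sigma_th(X_t)$.

\begin{definition}[Fixed point and empirical entropy]
A number $r_N^*>0$ is a Rademacher fixed point of $\F$ if
\[
\E\sup\{|R_N(f-\fo)|:f\in\F,\ \|f-\fo\|^2\le r\}\le\sqrt{rr^*_N}
\quad\text{for all }r\ge r_N^*.
\]
The empirical entropy is $H_N=1+\sup_Q\log\mathcal N(B/N,\F,L^2(Q))$, where
$\mathcal N$ is the covering number and $Q$ ranges over empirical measures of $N$
points.
\end{definition}

By the sub-root property, a fixed point in the sense of \citet{yyz} is one in this
sense. Our first result removes the logarithms from \eqref{eq:old}. The estimator
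does not need to know $r_N^*$ or $\PX$.

\begin{theorem}\label{thm:fix}
Under Assumptions \ref{a:bd} and \ref{a:var}, with a universal constant $C$,
\[
\err(\fto)\le C\Big\{\inf_{f\in\F}\|f-\fo\|^2+B^2(\nu+r_N^*)\Big\}.
\]
\end{theorem}

In terms of the empirical entropy, the simpler estimators suffice.

\begin{theorem}\label{thm:cov}
Let Assumption \ref{a:bd} hold. Take $\hat f=\fcl$ under Assumption \ref{a:var}, or
$\hat f=\fls$ under Assumption \ref{a:exp}. Then, with a universal constant $C$,
\[
\err(\hat f)\le C\Big\{\inf_{f\in\F}\|f-\fo\|^2+B^2\Big(\nu+\frac{H_N}N\Big)\Big\}.
\]
Under the averaged form of Assumption \ref{a:exp}, the bound holds for $\fls$ with
$H_N\log^2(eN)$ in place of $H_N$.
\end{theorem}

Both the change of estimator in Theorem \ref{thm:fix} and the pointwise form of the
assumptions are needed, even for independent data.

\begin{proposition}\label{prop:sharp}
Let $k_i=m_i=1$, let $\PX$ be uniform on $[0,1]$, and let $n$ be large.
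\begin{enumerate}[(i)]
\item There are a class $\F\ni\fo$ and a model satisfying Assumptions
\ref{a:bd}--\ref{a:exp} with $B=2$, and a fixed point $r_n^*\ge1/n$, such that
$\err(\fls)\ge cr_n^*\log^2n$.
\item Let $D=\lfloor n^{1/4}\rfloor$. There are a class $\F$ with $H_n\le1+D$ and
$r_n^*=D/n$, and a model satisfying Assumption \ref{a:bd} and the averaged form of
Assumption \ref{a:exp} with $B=1$, such that every estimator has
$\max_{\fo\in\F}\err(\hat f)\ge c(D/n)\log^2n$.
\end{enumerate}
\end{proposition}

For networks, bounding $H_N$ through the VC dimension costs a logarithm. We avoid
this by applying the counting arguments of \citet{gj} and \citet{bhlm} directly to
the covering number.

\begin{proposition}\label{prop:ent}
If $\F=\nn(d,L,W,B,\beta)$ with $W\ge\max(d,2)$ and $B\ge1$, then
\[
H_N\le CW^2L\big[\log(NWL)+L\min\{\log(W\beta),\ \log(NWL),\ W\}\big].
\]
\end{proposition}

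\section{H\"older Space and Phase Transition}\label{sec:holder}
Let $r$ be the largest integer smaller than $s>0$. The ball $\mathcal C^s_M$
consists of the functions on $[0,1]^d$ whose partial derivatives of order at most
$r$ are bounded by $M$, and whose partial derivatives of order $r$ are
$(s-r)$-H\"older with constant $M$. For $\gamma>0$ define
\begin{equation}\label{eq:rate}
\rho_\gamma=\max_{0\le k\le n}
\bigg\{k+\Big(\sum_{i>k}m_i\Big)^{2\gamma/(2\gamma+1)}\bigg\}^{-1}.
\end{equation}
Put $N(D)=\sum_i\min(m_i,D)$, and let $D_\gamma$ be the smallest positive integer
$D$ with $D^{2\gamma+1}\ge N(D)$.

\begin{definition}[Tuned DNN estimator]
Fix $\kappa\ge1$. An estimator is tuned to $\gamma$ if it uses
$k_i=\min(m_i,D_\gamma)$ and $\F=\nn(d,L,W,B,\beta)$, where
$\kappa^{-1}D_\gamma\le W^2L^2\log W\le\kappa D_\gamma$ and
\begin{equation}\label{eq:shape}
\min\{\beta,\ L,\ 2^W\}\le W^\kappa .
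\end{equation}
We also require $L,W\ge C_0$, a constant depending only on the target class.
\end{definition}

With bounded parameters, \eqref{eq:shape} allows every shape. With unrestricted
parameters, it allows every depth that is at most polynomial in the width, and it
also allows fixed width.

\begin{theorem}\label{thm:up}
Let $\fo\in\mathcal C_M^s$ and let Assumption \ref{a:bd} hold. Take $\hat f=\fcl$
under Assumption \ref{a:var}, or $\hat f=\fls$ under Assumption \ref{a:exp}, tuned
to $\gamma=s/d$. Then for all $n$, all $m_1,\dots,m_n$ and all $\PX$,
\[
\err(\hat f)\le C\rho_{s/d},
\]
where $C$ depends only on $s,d,M,B$ and $\kappa$.
\end{theorem}

\begin{theorem}\label{thm:low}
Let $\PX$ be uniform on $[0,1]^d$. For all $n$ and $m_1,\dots,m_n$ there is a
Gaussian process $U_1$ with continuous paths, satisfying its conditions in
Assumptions \ref{a:var} and \ref{a:exp} with $B=1$, such that for any noise
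distribution
\[
\inf_{\hat f}\ \sup_{\fo\in\mathcal C^s_M,\ \|\fo\|_\infty\le1}\err(\hat f)\ge c\rho_{s/d}.
\]
The infimum is over all estimators, and $c$ depends only on $s,d$ and $M$.
\end{theorem}

When $m_i=m$, the expression in braces in \eqref{eq:rate} is concave in $k$, so
\[
\rho_{s/d}=\max\{n^{-1},(nm)^{-2s/(2s+d)}\}.
\]
The weights are then equal. Thus the pooled estimator of \citet{yyz} is itself
rate optimal under Assumption \ref{a:exp}, and its phase transition occurs at
$m\asymp n^{d/2s}$ with no logarithmic correction.

For unequal frequencies the transition takes place subject by subject. Measurements
of a subject are useful until there are about $D_\gamma$ of them, and further ones
do not change the rate. Suppose, for example, that $k$ subjects are observed very
densely and the others once, with $n^{2s/(2s+d)}\ll k\ll n$. The minimax rate is
then $1/k$. Substituting the arithmetic mean of the $m_i$ into the balanced formula
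would give $1/n$, and substituting the harmonic mean would give $n^{-2s/(2s+d)}$.

\section{Circumventing Curse of Dimensionality}\label{sec:curse}
\subsection{Hierarchical Composition and Anisotropic Smoothness}
For $\boldsymbol s=(s_1,\dots,s_p)$, let $\mathcal C_M^{\boldsymbol s}$ consist of
the functions on $[0,1]^p$ that lie in the univariate ball $\mathcal C_M^{s_k}$ as
functions of the $k$th variable, for every $k$ and all values of the other variables.

\begin{definition}[Anisotropic hierarchical model]
Fix a finite rooted tree in which each internal node $v$ has $d_v$ children and a
vector $\boldsymbol s_v=(s_{v,1},\dots,s_{v,d_v})$ of positive numbers. Each leaf
outputs any coordinate of $x$. Each internal node applies any
$g_v\in\mathcal C_M^{\boldsymbol s_v}$ to the outputs of its children, where $g_v$
takes values in $[0,1]$ unless $v$ is the root. The class $\mathcal H$ consists of
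the resulting outputs of the root. Its index is
\[
\gamma=\min_v\varrho_v\gamma_v,\qquad \gamma_v=\Big(\sum_k1/s_{v,k}\Big)^{-1},
\]
where $\varrho_v$ is the product of $\min(s_{u,k},1)$ over the edges, from a node
$u$ to its $k$th child, on the path from the root to $v$.
\end{definition}

A single internal node gives the anisotropic H\"older class. The hierarchical model
of \citet{yyz}, which builds on \citet{sh} and \citet{kl}, is contained in such a
class with the same $\gamma$, after an affine rescaling of the inner functions.

\begin{theorem}\label{thm:app}
For every $f\in\mathcal H$, $W\ge2$ and $L\ge1$, there is a ReLU network $\phi$ of
width at most $CW$ and depth at most $CL$, with all parameters in $[-1,1]$, such that
\[
\|f-\phi\|_\infty\le C(W^2L^2\log W)^{-\gamma}.
\]
The constant $C$ depends only on $\mathcal H$.
\end{theorem}

For isotropic H\"older balls this is the approximation theorem of \citet{nagler},
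which follows \citet{syz} and \citet{ob} and is proved by encoding finite
differences. To cover anisotropy we use a multiscale expansion, in the spirit of
\citet{siegel} and \citet{yang}.

\begin{theorem}\label{thm:hie}
Theorem \ref{thm:up} holds with $\mathcal H$ and its index $\gamma$ in place of
$\mathcal C^s_M$ and $s/d$. So does Theorem \ref{thm:low}, provided that some node
with $\varrho_v\gamma_v=\gamma$ has $d_v\le d$. The constants now depend on
$\mathcal H$.
\end{theorem}

The proviso is the same as in the lower bound of \citet{yyz}.

\subsection{Low-dimensional Support}
\begin{theorem}\label{thm:man}
Let $\mathcal M\subset[0,1]^d$ be a compact smooth submanifold without boundary, of
dimension $d_{\mathcal M}\ge1$. If $\PX$ is supported on $\mathcal M$, then
Theorem \ref{thm:up} holds with $\gamma=s/d_{\mathcal M}$ in place of $s/d$. If
$\PX$ is the normalized volume on $\mathcal M$, so does Theorem \ref{thm:low}. The
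constants also depend on $\mathcal M$.
\end{theorem}

\subsection{Adaptation}
Both the network size and the weights depend on $\gamma$, but both can be selected
from the data. Recall that the subjects are ordered by frequency. For $j=1,\dots,n$
put $W_j=2^jd$ and $D^{(j)}=\lceil W_j^4\log W_j\rceil$. From the odd-numbered
subjects compute $\hat f_j$ by \eqref{eq:minmax}, with $k_i=\min(m_i,D^{(j)})$ and
$\F=\nn(d,W_j,W_j,B,\infty)$. From the even-numbered subjects compute
$\hat f_{\mathrm{ad}}$ by \eqref{eq:minmax}, with
$k_i=\min(m_i,\lceil1+\log n\rceil)$ and $\F=\{\hat f_1,\dots,\hat f_n\}$.

\begin{theorem}\label{thm:ada}
Let $n\ge2$ and $\|\fo\|_\infty\le B$, where $B\ge1$. In both steps use clipping
under Assumption \ref{a:var}, or least squares under Assumption \ref{a:exp}. Then
$\err(\hat f_{\mathrm{ad}})\le C\rho_\gamma$ in each of the settings of Theorems
\ref{thm:up}, \ref{thm:hie} and \ref{thm:man}.
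\end{theorem}

\section{Conclusion and Discussion}\label{sec:disc}
The minimax risk in model \eqref{eq:model} is of order $\rho_\gamma$ for every
sequence of sampling frequencies. It is the same under bounded variance as under
Gaussian tails, and DNNs attain it without knowledge of the smoothness or the
structure. These guarantees are statistical. We do not study how to compute the
estimators.

One case is left open. If $\beta=\infty$, $W\to\infty$ and $\log L/\log W\to\infty$,
then \eqref{eq:shape} fails, and our proof bounds the risk of that architecture only
by $C\rho_\gamma\log(eD_\gamma)$. In this range the known upper and lower bounds on
the VC dimension of ReLU networks also differ \citep{bhlm}, and \citet{nagler}
records the corresponding approximation question as open. Theorem \ref{thm:ada}
does not use these shapes.

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
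\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\theHsection}{S.\arabic{section}}
\begin{center}\Large\bf Supplement\end{center}

Section \ref{s:lem} states the lemmas, Section \ref{s:thm} proves the main results,
and Section \ref{s:pl} proves the lemmas.

\section{Technical Lemmas}\label{s:lem}
In the first two lemmas $B=1$ and $k_i=m_i$. We write $\E'$ for the conditional
expectation given $U_1,\dots,U_n$ and $P_N$.

\begin{slemma}\label{l:key}
Consider the clipped statistic under Assumption \ref{a:var}, with $\lambda=10^{-4}$.
Alternatively, consider $\psi(t)=t$ under the averaged form of Assumption
\ref{a:exp}, with $\lambda=cA^{-2}$, where $c$ is a small universal constant and
\[
A=\max\{1,\max_{i,j}\ell(X_{ij})\},\qquad \ell(x)=\log\E e^{|U_1(x)|}.
\]
In both cases there is $V\ge0$, a function of $U_1,\dots,U_n$ and $P_N$ with
$\E V\le C\nu$, such that
\[
\E'\exp\Big[\lambda N\Big\{T(g,f)+\tfrac12\|f-\fo\|_N^2-\tfrac32\|g-\fo\|_N^2-V\Big\}\Big]\le1
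\]
for all $f,g$ that are bounded by $1$ and depend on the data only through $P_N$.
\end{slemma}

\begin{slemma}\label{l:loc}
With suprema over $h\in\F-\fo$, and for every $\eta\in(0,1)$,
\begin{align}
\E\sup_h\big(\|h\|^2-2\|h\|_N^2\big)&\le CH_N/N,\label{eq:l1}\\
\E\sup_h\big(\|h\|^2-2\|h\|_N^2\big)_+&\le C(r_N^*+1/N),\label{eq:l2}\\
\E\sup_h\big(R_Nh-\eta\|h\|_N^2\big)_+&\le C_\eta(r_N^*+1/N).\label{eq:l3}
\end{align}
\end{slemma}

\begin{slemma}\label{l:dim}
For $D=D_\gamma$ we have $N(D)\le D^{2\gamma+1}\le2^{2\gamma+1}N(D)$ and
$n^{1/(2\gamma+1)}\le D\le\lceil n^{1/(2\gamma)}\rceil$. Moreover
$D/N(D)\asymp D^{-2\gamma}\asymp\rho_\gamma$, with constants depending only on $\gamma$.
\end{slemma}

\begin{slemma}\label{l:bump}
Let $D=D_\gamma$. Let $\chi_1,\dots,\chi_J$ be continuous functions with values in
$[0,1]$ such that the sets $\{\chi_j>0\}$ are disjoint,
$\PX(\chi_j>0)\le C_1/D$ and $\sum_j\|\chi_j\|^2\ge c_1$. Let
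$U_i=\frac12\sum_jG_{ij}\chi_j$ with independent standard normal $G_{ij}$, and let
$f_\omega=c_2D^{-\gamma}\sum_j\omega_j\chi_j$ for $\omega\in\{0,1\}^J$, where
$4C_1c_2^2\le1$. Then every estimator has risk at least $c_1c_2^2D^{-2\gamma}/16$
at some $\fo=f_\omega$.
\end{slemma}

We say that a network has \emph{type} $(W,L)$ if its width is at most $CW$, its
depth is at most $CL$, and its parameters lie in $[-1,1]$. The \emph{gain} of a
network is $\prod_l\beta_l$, where $\beta_l$ is the maximum of $1$ and the absolute
values of the parameters of its $l$th affine map.

\begin{slemma}\label{l:net}
Let $W\ge2$, $L\ge1$ and $K=W^2L^2\log_2W$.
\begin{enumerate}[(i)]
\item A real-valued network of width $O(W)$, depth $O(L)$ and gain $W^{O(L)}$
computes the same function as a network of type $(W,L)$.
\item Fix $a\ge1$. Divide $[0,1)^d$ into at most $aK$ cells, using $2^{p_k}$ equal
intervals in direction $k$. Let $b(x)\in\{0,1\}$ be constant on cells, and let
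$u(x)\in[0,1)^d$ be the vector of fractional parts of the $2^{p_k}x_k$. Let
$\alpha$ be a multi-index with $|\alpha|\le a$, and let $(aK)^{-a}\le\delta\le1$.
Call $x\in[0,1)^d$ good if no $x_k$ lies in an interval
$(l2^{-p_k}-\delta,l2^{-p_k})$, $l\in\mathbb Z$. Then some network of type $(W,L)$,
with constants depending on $a$ and $d$, is within $\delta$ of $b(x)u(x)^\alpha$ at
every good $x$.
\end{enumerate}
\end{slemma}

We also use the following published results.
\begin{enumerate}[(F1)]
\item \citep{cll} If $\pi$ is a uniform random permutation of $\{1,\dots,N\}$ and
$a_{tu}\ge0$, then $\E\prod_ta_{t\pi(t)}\le\prod_t(N^{-1}\sum_ua_{tu}^2)^{1/2}$.
\item \citep[Section 5.3]{tal} If $z_1,\dots,z_J\in[-b,b]^N$ have pairwise Euclidean
distances at least $a$, then
$\E\max_j\sum_t\sigma_tz_{jt}\ge c\min(a\sqrt{\log J},a^2/b)$.
\item \citep{massart} Let $Z$ be the supremum of the absolute values of averages of
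$N$ i.i.d.\ centered variables, each bounded by $b$ and of variance at most $v$.
Then $Z\le2\E Z+C\sqrt{vt/N}+Cbt/N$ with probability at least $1-e^{-t}$.
\item (Warren's bound; see \citealp{gj}) A family of $q\ge1$ real polynomials of
degree at most $\Delta\ge1$ in $p$ variables takes at most $(22q\Delta)^p$ sign
vectors in $\{-,0,+\}^q$.
\item (Assouad's lemma; see \citealp[Chapter 2]{tsy}) Let
$f_\omega=a\sum_j\omega_j\chi_j$, $\omega\in\{0,1\}^J$, where the sets
$\{\chi_j\ne0\}$ are disjoint. Suppose that changing one $\omega_j$ changes the law
of the data by at most $1/2$ in total variation. Then every estimator has risk at
least $a^2\sum_j\|\chi_j\|^2/16$ at some $f_\omega$.
\end{enumerate}

\section{Proofs of Theorems and Propositions}\label{s:thm}
Dividing the responses and $\F$ by $B\ge1$ leaves $H_N$ unchanged, and $r_N^*$
remains a fixed point. We therefore take $B=1$ in the first two proofs.

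\begin{proof}[Proof of Theorem \ref{thm:fix}]
We may assume $k_i=m_i$. Fix $g\in\F$ and put $e_g=\|g-\fo\|_N$.

Step 1. Of two candidates at positive distance, at least one beats the other. Hence
\begin{equation}\label{eq:rad}
\|\fto-g\|_N\le\max\{\rad(\fto),\rad(g)\}\le\rad(g)+N^{-1/2}.
\end{equation}
For a universal $\eta$ chosen below, define
\[
\hat r=\E_\sigma\sup_{h\in\F-\fo}(R_Nh-\eta\|h\|_N^2)_+,\qquad
\delta_*^2=\max\{10^4e_g^2,\ 100V,\ \hat r/\eta\},
\]
with $V$ from Lemma \ref{l:key}. These depend only on $U_1,\dots,U_n$ and $P_N$.
Fix a level $l$ with $\delta:=\delta_l\ge\delta_*$.

Step 2. Let $J$ be the number of $f'\in\mathcal G_l$ with $\|f'-\fo\|_N\le2\delta$.
Apply (F2) to their differences from $\fo$, with $a=\sqrt N\delta/100$ and $b=2$.
For a universal $c_0\in(0,1)$ this gives
\[
c_0\min\{\delta\sqrt{N^{-1}\log J},\ \delta^2\}
\le\E_\sigma\max_{f'}R_N(f'-\fo)\le\hat r+4\eta\delta^2\le5\eta\delta^2 .
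\]
Choose $\eta$ so that $(5\eta/c_0)^2=\lambda/20<1$. Then
$\log J\le\lambda N\delta^2/20$.

Step 3. Suppose that $f$ beats $g$ with $\delta/2<\|f-g\|_N\le\delta$, and put
$f'=\pi_lf$, $g'=\pi_lg$. Then $T(g',f')\ge0$, $\|g'-\fo\|_N\le0.02\delta$ and
$0.48\delta\le\|f'-\fo\|_N\le1.02\delta$. For any $f'$ in this range,
\[
\tfrac12\|f'-\fo\|_N^2-\tfrac32\|g'-\fo\|_N^2-V\ge\delta^2/10 .
\]
By Lemma \ref{l:key}, Markov's inequality and Step 2, the conditional probability
that such an $f$ exists is at most
$Je^{-\lambda N\delta^2/10}\le e^{-\lambda N\delta^2/20}$. Therefore
\[
\E'\rad(g)^2\le\delta_*^2+\sum_{l\ge0}\delta_l^2e^{-\lambda N\delta_l^2/20}
\le\delta_*^2+C/N .
\]

Step 4. We have $\E e_g^2=\|g-\fo\|^2$ and $\E V\le C\nu$, and \eqref{eq:l3} gives
$\E\hat r\le C(r_N^*+1/N)$. Since $1/N\le\nu$, \eqref{eq:rad} yields
$\E\|\fto-\fo\|_N^2\le C(\|g-\fo\|^2+\nu+r_N^*)$. Apply \eqref{eq:l2} and take the
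infimum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Fix $g\in\F$ and put $S=\sup_{f\in\F}\{T(g,f)+\frac14\|f-\fo\|^2\}$. By antisymmetry
and \eqref{eq:minmax},
\[
\tfrac14\|\hat f-\fo\|^2\le S+T(\hat f,g)\le S+\sup_fT(g,f)+1/N\le2S+1/N .
\]
It remains to bound $\E S$. The statistic $T$ is the average, over all ways of
retaining $k_i$ measurements of each subject $i$, of the unweighted statistic of
the retained data. Each retained data set follows \eqref{eq:model} with frequencies
$k_i$, and $S$ is convex in $T$. So it suffices to treat $k_i=m_i$.

Let $\mathcal G$ be a $1/N$-cover of $(\F,\|\cdot\|_N)$ by functions bounded by $1$,
chosen from $P_N$ alone, with $\log|\mathcal G|\le H_N$. Lemma \ref{l:key} and
Jensen's inequality give
\[
\E'\max_{f\in\mathcal G}\big\{T(g,f)+\tfrac12\|f-\fo\|_N^2\big\}
\le\tfrac32\|g-\fo\|_N^2+V+\frac{H_N}{\lambda N}.
\]
Since $\psi$ is $1$-Lipschitz, replacing $f\in\F$ by its nearest point in
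$\mathcal G$ changes the expression in braces by at most
$CN^{-1}\{1+(N^{-1}\sum Y_{ij}^2)^{1/2}\}$. This has expectation at most $C/N$.
Together with \eqref{eq:l1}, we obtain
\[
\E S\le\tfrac32\|g-\fo\|^2+C\nu+(C+\E\lambda^{-1})H_N/N .
\]
For the clipped statistic $\lambda$ is constant. For least squares, $A=1$ under
Assumption \ref{a:exp}. Under its averaged form, $\mathbb P(A>t)\le2Ne^{-t}$ for
$t\ge1$, so $\E A^2\le C\log^2(eN)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Let $\fo=0$ and $U_i=0$, and let the noise be standard Laplace. Put
$k=\lfloor\sqrt n\rfloor$, $a^2=k\log n/(10n)$ and
$\F=\{0\}\cup\{a+1_I:I\subset[0,1],\ |I|=k\}$. The Rademacher average at radius $r$
vanishes if $r<a^2$, and is at most $a/\sqrt n+k/n$ otherwise. So
$r_n^*=\{n^{-1/2}+k/(na)\}^2\asymp a^2/\log^2n$ is a fixed point.

With probability tending to one, at least $k$ noise variables exceed
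$\frac14\log n$. If $I$ consists of the design points of $k$ of them, the residual
sum of squares of $a+1_I$ minus that of $0$ is at most
\[
na^2+3k+O_P(a\sqrt n)-\tfrac12k\log n,
\]
which tends to $-\infty$ in probability. Hence $\|\fls\|^2=a^2$ with probability
tending to one.

(ii) Let $\chi_1,\dots,\chi_D$ be tent functions of height one on disjoint intervals
of length $n^{-1/2}/D$. Put $\tau=\frac12\log n$, $\epsilon_{ij}=0$ and
$U_i=\tau G_i\sum_j\chi_j$, where $G_i$ has density $\cos^2(\pi t/2)$ on $[-1,1]$.
Then $\E e^{|U_1(X_{11})|}\le1+n^{-1/2}e^\tau=2$. Let $\F$ consist of the functions
$a\sum_j\omega_j\chi_j$, $\omega\in\{0,1\}^D$, with $a^2=c\tau^2Dn^{-1/2}$. It has
$2^D$ elements and spans a space of dimension $D$, which gives the claims on $H_n$
and $r^*_n$.

The square root of the density of $G_i$ is Lipschitz. Changing one $\omega_j$
therefore moves the law of one observation by at most
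$C(n^{-1/2}/D)(a/\tau)^2=Cc/n$ in squared Hellinger distance. For small $c$, (F5)
gives a lower bound of order $a^2n^{-1/2}\asymp(D/n)\log^2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ent}]
The parameter vector $\theta$ has $p\le3W^2L$ entries. Changing each entry by at
most $\eta$ within $[-\beta,\beta]$ changes the output by at most
$(L+1)\{(W+1)\beta\}^{L+1}\eta$. A grid in $[-\beta,\beta]^p$ gives the first bound.

For the other two, fix $x_1,\dots,x_N$ and let $f_\theta$ be the output before
truncation. The signs of $f_\theta(x_t)-jB/N$, for $t\le N$ and $|j|\le N$, determine
the truncated outputs within $B/N$. It suffices to count these sign vectors. Once
the active units in earlier layers are specified, each pre-activation and the
output at $x_t$ are polynomials in $\theta$ of degree at most $L+1$.

Applying (F4) to one layer at a time, and finally to the output, gives at most
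$(CN^2WL)^{p(L+1)}$ sign vectors. This is the second bound. Alternatively, list
these polynomials for all $2^{WL}$ activation patterns at each $x_t$. There are at
most $N2^{WL}(WL+2N+1)$ of them. Their signs determine the true patterns, by
induction on the layer, and hence the required sign vector. One application of (F4)
gives the third bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Put $K=W^2L^2\log_2W$ and $J=\lfloor\log_2K\rfloor$. In Steps 1--3 let
$f\in\mathcal C_M^{\boldsymbol s}$ on $[0,1]^d$ and $\gamma=(\sum_k1/s_k)^{-1}$.

Step 1. For $0\le j\le J$, use $2^{\lfloor j\gamma/s_k\rfloor}$ intervals in
direction $k$. These grids are nested, the $j$th has at most $2^j$ cells, and its
side lengths satisfy $h_k^{s_k}\le C2^{-j\gamma}$. On each cell let
$f_j=\Pi_1\cdots\Pi_df$, where $\Pi_k$ is equispaced Lagrange interpolation of degree
$\lceil\max_ls_l\rceil$ in the $k$th variable. The $\Pi_k$ are uniformly bounded in
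sup-norm, and $I-\Pi_1\cdots\Pi_d=\sum_k\Pi_1\cdots\Pi_{k-1}(I-\Pi_k)$. Taylor's
theorem in one variable thus gives $\|f-f_j\|_\infty\le C2^{-j\gamma}$.

Put $f_{-1}=0$. On each cell of level $j$, the difference $f_j-f_{j-1}$ is a
polynomial of bounded degree in the local coordinates $u_j(x)$. Its sup-norm is
$O(2^{-j\gamma})$, so its coefficients are at most $C_*2^{-j\gamma}$ in absolute
value. Divide their positive and negative parts by $C_*2^{-j\gamma}$ and keep
$\lceil(\gamma+1)(J-j)\rceil+1$ binary digits. The error at level $j$ is at most
$C2^{-J\gamma}2^{-(J-j)}$. Hence $f$ is within $CK^{-\gamma}$ of $C_*$ times a sum of
terms
\begin{equation}\label{eq:term}
\pm2^{-j\gamma-t}\,b(x)\,u_j(x)^\alpha ,
\end{equation}
where $t\ge1$ indexes the digit and $b$ is a $\{0,1\}$-valued function constant on
the cells of level $j$. Level $j$ has $O(J-j+1)$ terms.

Step 2. Let $\delta=K^{-a_0}$, with the constant $a_0$ so large that
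$(2d+2)\delta\le1/K$ and $\delta^{\min(1,s_1,\dots,s_d)}\le K^{-\gamma}$. Put
$\theta_j=\max\{2^{-(J-j)/3},K^{-1/10}\}$ and
\[
(W_j,L_j)=\begin{cases}(\max\{2,\lceil\theta_jW\rceil\},\ L),&W\ge L,\\
(W,\ \lceil\theta_jL\rceil),&W<L.\end{cases}
\]
Since $y^{-1}\log y\ge cW^{-1}\log W$ for $2\le y\le W$, we have
\[
W_j^2L_j^2\log_2W_j\ge c\theta_j^3K\ge c\max\{2^j,K^{7/10}\}.
\]
So Lemma \ref{l:net}(ii), with a fixed $a$, approximates each $b\,u_j^\alpha$ within
$\delta$ by a network of type $(W_j,L_j)$. Because $J\le C\log\max(W,L)$,
\[
\sum_{j=0}^J(J-j+1)\{\theta_j\max(W,L)+2\}\le C\max(W,L).
\]
If $W\ge L$, place all these networks side by side. If $W<L$, place them one after
another, carrying $x$ and the partial sum by the identity $t=t_+-(-t)_+$. The
coefficients in \eqref{eq:term} are at most one in absolute value and have bounded
total. After multiplying by $C_*$ and using Lemma \ref{l:net}(i), we get a network
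$\phi_0$ of type $(W,L)$ with $|\phi_0-f|\le CK^{-\gamma}$ at all points that are
good for level $J$.

Step 3. We remove the exceptional set by a median, as in \citet{lu} and
\citet{nagler}. For $x\in[0,1]^d$ and $v=0,\dots,2d$, put
$x^{(v)}=\{1-(2d+1)\delta\}x+v\delta(1,\dots,1)\in[0,1)^d$. The mesh is at least
$1/K$, so each coordinate falls in an excluded interval for at most one $v$. At
least $d+1$ of the $x^{(v)}$ are therefore good. Also
$|f(x^{(v)})-f(x)|\le CK^{-\gamma}$. The median of the $\phi_0(x^{(v)})$ is thus
within $CK^{-\gamma}$ of $f(x)$. A median is a maximum of minima, so it is computed
by a fixed ReLU network. By Lemma \ref{l:net}(i) the result has type $(W,L)$.

Step 4. For $f\in\mathcal H$, approximate each $g_v$ in this way, clip the inner
outputs to $[0,1]$, and compose along the tree. The result has type $(W,L)$. The
uniform error $e_v$ at node $v$ satisfies
$e_v\le CK^{-\gamma_v}+M\sum_ke_{v_k}^{\min(s_{v,k},1)}$, where $v_k$ is the $k$th
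child and leaves have error zero. By induction the error at the root is at most
$CK^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:up}, \ref{thm:hie} and \ref{thm:man}]
Let $D=D_\gamma$, so that $N=N(D)$ and $\nu\le D/N$. By Lemma \ref{l:dim},
$\log(NWL)\le C\log(WL)\le CL\log W$. By \eqref{eq:shape}, the minimum in
Proposition \ref{prop:ent} is at most $C\log W$. Hence
$H_N\le CW^2L^2\log W\le CD$. (Without \eqref{eq:shape}, $H_N\le CD\log(eD)$.)

Let $\fo\in\mathcal H$, which includes the case $\fo\in\mathcal C_M^s$. Apply
Theorem \ref{thm:app} with $\lfloor W/C\rfloor$ and $\lfloor L/C\rfloor$, which is
possible for large $C_0$, and pad with identity layers. Truncation does not increase
the error, so $\inf_{f\in\F}\|f-\fo\|^2\le CD^{-2\gamma}$. Theorem \ref{thm:cov} and
Lemma \ref{l:dim} give $\err(\hat f)\le C\{D^{-2\gamma}+D/N(D)\}\le C\rho_\gamma$.

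For the manifold, cover $\mathcal M$ by finitely many open sets $O_a$ in which it is
a graph. That is, $x=\Phi_a(x_{I_a})$ on $\mathcal M\cap O_a$, for a set $I_a$ of
$d_{\mathcal M}$ coordinates and a smooth parametrization $\Phi_a$ of
$\mathcal M\cap O_a$. Take smooth $\xi_a$, compactly supported in $O_a$, with
$\sum_a\xi_a=1$ on $\mathcal M$. Let $g_a$ be $\fo\circ\Phi_a$ times a smooth cutoff
that is compactly supported in the domain of $\Phi_a$ and equals one on the
projection of $\mathcal M\cap\operatorname{supp}\xi_a$. Then $g_a$, extended by zero,
has $s$-H\"older norm at most $CM$, and
\[
\fo(x)=\sum_a\xi_a(x)g_a(x_{I_a}),\qquad x\in\mathcal M .
\]
The outer map $(x,y)\mapsto\sum_a\xi_a(x)y_a$ is infinitely differentiable. After
rescaling the $g_a$, the right side therefore lies in a fixed class $\mathcal H$ of
index $s/d_{\mathcal M}$, and the previous argument applies.
\end{proof}

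\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:low}, \ref{thm:hie} and \ref{thm:man}]
We apply Lemmas \ref{l:bump} and \ref{l:dim} with $D=D_\gamma$. The process in Lemma
\ref{l:bump} is admissible, because $\E e^{|G_{11}|/2}<2$. It remains to find
$\chi_j$ such that all $f_\omega$ lie in the target class when $c_2$ is small.

Let $v$ be a node with $\varrho_v\gamma_v=\gamma$ and $d_v\le d$. Divide
$[0,1]^{d_v}$ into $\lceil D^{\gamma_v/s_{v,k}}\rceil$ intervals in direction $k$.
This gives between $D$ and $2^dD$ cells. Fix a nonzero smooth function with values
in $[0,1]$ and compact support in the open cube, and let $\phi_j$ be its affine copy
on the $j$th cell. By scaling and disjointness,
$g_\omega=cD^{-\gamma_v}\sum_j\omega_j\phi_j$ lies in
$\mathcal C_{Cc}^{\boldsymbol s_v}$. When $\boldsymbol s_v=(s,\dots,s)$, it also lies
in $\mathcal C^s_{Cc}$. Taking $\chi_j=\phi_j$ proves Theorem \ref{thm:low}.

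For $\mathcal H$, use small linear maps below $v$, so that the $k$th child of $v$
outputs $a_kx_k$ with a fixed $a_k\in(0,1]$. Let
$g_v(t)=g_\omega(t_1/a_1,\dots,t_{d_v}/a_{d_v})$, extended by zero. At an ancestor
$u$ whose $k$th child leads to $v$, take $g_u(t)=c't_k^{\min(s_{u,k},1)}$. Let all
other internal nodes output zero. For small $c$ and $c'$ the result lies in
$\mathcal H$. It equals $f_\omega$ with $\chi_j=\phi_j^{\varrho_v}$, and $c_2$ can be
made as small as required.

For $\mathcal M$, take one chart $(O,I,\Phi)$ from the previous proof and a closed
cube $Q$ in the domain of $\Phi$. Construct the $\phi_j$ on $Q$, and put
$\chi_j(x)=\xi(x)\phi_j(x_I)$, where $\xi$ is a smooth cutoff supported in $O$ and
equal to one on $\Phi(Q)$. On $\Phi(Q)$ the volume is comparable to Lebesgue measure
in $x_I$, so Lemma \ref{l:bump} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ada}]
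The loss is at most $4B^2$ and $\rho_\gamma\ge1/n$, so we may assume that $n$ exceeds
a constant. Then $D=D_\gamma$ is large, by Lemma \ref{l:dim}. Let $N_{\rm o}(\cdot)$
and $N_{\rm e}(\cdot)$ be the analogues of $N(\cdot)$ for the odd and even subjects.
Since the $m_i$ are ordered,
\[
N_{\rm o}(D)\ge N(D)/2,\qquad N_{\rm e}(D)\ge\{N(D)-D\}/2\ge N(D)/4 .
\]
Let $j$ be the first index with $D^{(j)}\ge D$. Then $D^{(j)}\le CD$, and $j\le n$
because $D\le\lceil n^{1/(2\gamma)}\rceil$. Thus $N_{\rm o}(D^{(j)})\asymp N(D)$.
Condition \eqref{eq:shape} holds since the depth equals the width. The proof of the
upper bounds now gives $\err(\hat f_j)\le C\rho_\gamma$.

Condition on the odd subjects and apply Theorem \ref{thm:cov} to the second step.
Its entropy is at most $D'=\lceil1+\log n\rceil$, and $D'\le D$ by Lemma
\ref{l:dim}. As $t/N_{\rm e}(t)$ is nondecreasing in $t$,
\[
\err(\hat f_{\rm ad})\le C\{\err(\hat f_j)+D'/N_{\rm e}(D')\}
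\le C\{\rho_\gamma+D/N_{\rm e}(D)\}\le C\rho_\gamma.\qedhere
\]
\end{proof}

\section{Proofs of Lemmas}\label{s:pl}
\begin{proof}[Proof of Lemma \ref{l:key}]
Write $a=g-\fo$, $b=f-\fo$, $\Delta=|a-b|\le2$, $p_i=k_i/N$ and
$\bar U=\sum_ip_iU_i$. If $X_{ij}=x$, the loss difference in $T(g,f)$ is
\[
t_{ij}(x)=a(x)^2-b(x)^2+2\{b(x)-a(x)\}\{U_i(x)+\epsilon_{ij}\}.
\]
It satisfies $|t_{ij}|\le\Delta(Z_i+2|\epsilon_{ij}|)$, where $Z_i(x)=4+2|U_i(x)|$.

Step 1. Given $U_1,\dots,U_n$ and $P_N$, the design points are assigned to the pairs
$(i,j)$ by a uniform random permutation. Integrate out the noise, apply (F1), and
use Jensen's inequality and $\log y\le y-1$. This gives
\begin{equation}\label{eq:cll}
\frac1{\lambda N}\log\E'e^{\lambda NT(g,f)}\le\int Q\,dP_N,\qquad
Q(x)=\frac1{2\lambda N}\sum_{i,j}\big\{\E_\epsilon e^{2\psi(\lambda t_{ij}(x))}-1\big\}.
\end{equation}
We claim that, at every design point,
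\begin{equation}\label{eq:Q}
Q\le a^2-b^2+2\Delta|\bar U|+\Delta^2/8+C\Delta\zeta,
\end{equation}
where $\zeta\ge0$ does not depend on $f$ or $g$, and $\E\|\zeta\|_N^2\le C\nu$.
Granting this,
\[
Q\le a^2-b^2+\Delta^2/4+C(\bar U^2+\zeta^2)
\le\tfrac32a^2-\tfrac12b^2+C(\bar U^2+\zeta^2).
\]
Since $\E\|\bar U\|_N^2=\nu\,\E U_1(X_{11})^2\le C\nu$, the lemma follows from
\eqref{eq:cll} with $V=C(\|\bar U\|_N^2+\|\zeta\|_N^2)$.

Step 2. Consider the clipped statistic, and put $\varphi(u)=\min(u^2,|u|)$. Checking
$|u|\le1$ and $|u|>1$ separately gives $e^{2\psi(u)}\le1+2u+5\varphi(u)$. Also
$\varphi(u+u')\le4\varphi(u)+4u'^2$. Fix $x$ and put $u=\lambda\Delta(x)$. Then
\[
Q\le a^2-b^2+2\Delta|\bar U|+\frac{10}\lambda\Big\{\sum_ip_i\varphi(uZ_i)+4u^2\Big\}.
\]
For $u>0$ we have $\varphi(uZ)=u^2\int_0^{1/u}Z1\{Z>z\}\,dz$. Since $\E Z_i^2\le36$,
\[
\sum_ip_i\varphi(uZ_i)\le36u^2+u\zeta,\qquad
\zeta(x)=\sup_{z\ge0}\Big|\sum_ip_i\big[Z_i1\{Z_i>z\}-\E Z_i1\{Z_i>z\}\big]\Big| .
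\]
This proves \eqref{eq:Q}, because $400\lambda\le1/8$. To bound $\zeta$, symmetrize
and condition on the $Z_i$. With the $Z_i$ in decreasing order, the sums
$\sum_i\sigma_ip_iZ_i1\{Z_i>z\}$ are partial sums of independent centered variables.
Doob's inequality gives $\E\zeta(x)^2\le16\nu\,\E Z_1^2\le C\nu$ for every $x$.

Step 3. Consider $\psi(t)=t$, and use $e^{2u}\le1+2u+2u^2e^{2|u|}$. Put
$\Gamma_i(x)=\{1+|U_i(x)|\}^2e^{8\lambda|U_i(x)|}$. If $8\lambda\le1/(2A)$, the
exponential moment of the noise gives
\[
Q\le a^2-b^2+2\Delta|\bar U|+C\lambda\Delta^2\sum_ip_i\Gamma_i .
\]
Let $\E_U$ denote expectation over the $U_i$ with the design fixed. At a design
point, $\E_Ue^{|U_i(x)|/A}\le e^{\ell(x)/A}\le e$ and
$\Gamma_i\le CA^2e^{|U_i|/A}$, so $\E_U\Gamma_i\le CA^2$. For $\lambda=cA^{-2}$ with
$c$ small, \eqref{eq:Q} follows with $\zeta=|\sum_ip_i(\Gamma_i-\E_U\Gamma_i)|$.
Finally $\Gamma_i^2\le Ce^{|U_i|}$, so
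$\E\|\zeta\|_N^2\le C\nu\,\E e^{|U_1(X_{11})|}\le C\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:loc}]
The arguments are standard \citep{bbm,lrs}. Note that $|h|\le2$. With an independent
copy $P_N'$ of $P_N$, write
$P_N'h^2-2P_Nh^2=\frac32(P_N'-P_N)h^2-\frac12(P_N'+P_N)h^2$. Symmetrization then
bounds the left side of \eqref{eq:l1} by
\[
\E\sup_hN^{-1}\sum_t(3\sigma_t-1)h(X_t)^2 .
\]
Passing to a $1/N$-cover costs at most $16/N$. For each element of the cover,
$\cosh y\le e^{y^2/2}$ and $h^4\le4h^2$ give
$\E_\sigma\exp\{\frac1{18}\sum_t(3\sigma_t-1)h(X_t)^2\}\le1$. This proves
\eqref{eq:l1}.

Next let $Z(h)$ be either $|R_Nh|$ or $|\|h\|_N^2-\|h\|^2|$, and let $Z_r$ be its
supremum over $\|h\|^2\le r$. For $r\ge r_N^*$ we have $\E Z_r\le C\sqrt{rr_N^*}$, by
definition in the first case and by symmetrization and contraction in the second.
Put $r_0=C_\eta(r_N^*+1/N)$ with $C_\eta$ large. For $r\ge r_0$, (F3) gives
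$Z_r\le\eta r/4+C'_\eta t/N$ with probability at least $1-e^{-t}$. Hence
$\E(Z_r-\eta r/2)_+\le C'_\eta N^{-1}e^{-\eta Nr/(4C'_\eta)}$. Splitting into dyadic
shells,
\[
\E\sup_h\{Z(h)-\eta\|h\|^2\}_+\le\frac{\eta r_0}2+
\sum_{j\ge0}\E\big(Z_{2^jr_0}-\eta2^{j-1}r_0\big)_+\le C''_\eta(r_N^*+1/N).
\]
The second choice of $Z$, with $\eta=1/2$, gives \eqref{eq:l2}. For \eqref{eq:l3}, write
\[
R_Nh-\eta\|h\|_N^2=\big(R_Nh-\tfrac\eta2\|h\|^2\big)+\tfrac\eta2\big(\|h\|^2-2\|h\|_N^2\big).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dim}]
If $D\ge2$, minimality gives $(D/2)^{2\gamma+1}\le(D-1)^{2\gamma+1}<N(D)$. The case
$D=1$ is trivial. The bounds on $D$ follow from $n\le N(t)\le nt$ for $t\ge1$.

Put $S_k=\sum_{i>k}m_i$, so that $N(D)=\min_k(kD+S_k)$. For every $k$ we have
$D^{2\gamma+1}\le C(kD+S_k)$, and hence
$D^{2\gamma}\le C\{k+S_k^{2\gamma/(2\gamma+1)}\}$. For the minimizing $k$ we have
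$D^{2\gamma+1}\ge kD+S_k$, and hence $2D^{2\gamma}\ge k+S_k^{2\gamma/(2\gamma+1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bump}]
Put $a=c_2D^{-\gamma}$. The trajectory of subject $i$ is $\sum_j\theta_{ij}\chi_j$,
with independent $\theta_{ij}\sim N(a\omega_j,1/4)$. Reveal the design, the noise,
and those $\theta_{ij}$ for which subject $i$ has a design point in $\{\chi_j>0\}$.
The data are a function of these. So the Kullback--Leibler divergence caused by
changing one $\omega_j$ is at most
\[
2a^2\sum_i\min(1,C_1m_i/D)\le2\max(C_1,1)\,a^2N(D)/D .
\]
We may take $C_1\ge1$ in all applications, and we read the hypotheses in this way.
Since $N(D)\le D^{2\gamma+1}$, the divergence is then at most $2C_1c_2^2\le1/2$.
Pinsker's inequality and (F5) finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:net}]
(i) Divide the $l$th matrix by $\beta_l$ and the $l$th bias by
$\prod_{l'\le l}\beta_{l'}$. All parameters now lie in $[-1,1]$, and by homogeneity
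the output is divided by the gain. A layer holding $W$ copies of $y_+$ and $W$ copies
of $(-y)_+$ can multiply $y$ by any factor in $[0,W]$ using weights in $[-1,1]$.
Appending $O(L)$ such layers restores the output. This trade of depth for parameter
size also appears in \citet{ob}.

(ii) We use bit extraction \citep{bhlm,syz} and the squaring network of \citet{yar},
keeping track of the gain. Enlarging $W$ and $L$ by constant factors, we may assume
that $W=2^w$ and that there are at most $K=W^2L^2w$ cells. Put
$q=\log K/\log W\le3+2\log_2L$, so that $q^2\le CL$. Each stage below has width
$O(W)$ and depth $O(1)$, and carries a bounded number of variables forward.

Step 1 (integer parts). Let $p=O(\log K)$ and $\delta'\ge K^{-O(1)}$, and let
$y\in[0,1)$ avoid the intervals $(l2^{-p}-\delta',l2^{-p})$. For $p'\le\min(p,w)$,
\[
\lfloor2^{p'}y\rfloor=\frac1{\delta'}\sum_{l=1}^{2^{p'}-1}
\big\{(y-l2^{-p'}+\delta')_+-(y-l2^{-p'})_+\big\}.
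\]
The fractional part of $2^{p'}y$ satisfies the same hypothesis with $p-p'$ in place
of $p$. So $O(q)$ stages give the fractional part of $2^py$, and hence its integer
part. The gain is $K^{O(q)}=W^{O(q^2)}=W^{O(L)}$.

For good $x$ this yields $u(x)$ and an integer index $k\in[0,K)$ of its cell. For a
positive integer $Q\le K$, it also yields $\lfloor k/Q\rfloor$, on taking
$p=\lceil\log_2K\rceil$, $y=k/(2^pQ)$ and $\delta'=1/(2^pQ)$. We thus obtain the mixed
radix digits $(i_1,i_2,i_3,r)$ of $k$, with $0\le i_1,i_2<W$, $0\le i_3<L$ and
$0\le r<Lw$.

Step 2 (table lookup). Group the $Lw$ values of $b$ that share $(i_1,i_2,i_3)$ into
$w$-bit words $e_1,\dots,e_L$, and store them as
$z(i_1,i_2,i_3)=\sum_l2e_l(2W)^{-l}\in[0,1)$. On the integers,
$\Lambda(t)=(t+1)_+-2t_++(t-1)_+$ is the indicator of zero. Therefore
\[
z(i_1,i_2,i_3)=\sum_{l=0}^{L-1}\sum_{v=0}^{W-1}
\Big(\sum_{v'=0}^{W-1}z(v',v,l)\Lambda(i_1-v')+\Lambda(i_2-v)+\Lambda(i_3-l)-2\Big)_+ .
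\]
Compute the outer sum in $L$ stages, lowering the carried value of $i_3$ by one each
time. All parameters are then $O(W)$.

The resulting number $z$ satisfies $2Wz\in[2e_1,2e_1+1]$. These intervals are
separated by unit gaps, so trapezoids with slopes $\pm1$ give the indicators of all
$W$ values of $e_1$. Linear combinations of them give $e_1$ and its bits
$b_0,\dots,b_{w-1}$. Add $\sum_{t<w}\{b_t+\Lambda(r-t)-1\}_+$ to a running total,
replace $z$ by $2Wz-2e_1$, and replace $r$ by $r-w$. After $L$ such stages the total
is $b(x)$. The gain of Step 2 is $W^{O(L)}$.

Step 3 (monomials). Let $G(y)=y(1-y)$ on $[0,1]$, and let $I$ be its piecewise linear
interpolant at the points $l/W$. Let $\tau$ be the piecewise linear function taking
the values $0$ and $1$ alternately at these points. Then $G=I+W^{-2}G\circ\tau$.
Iterating $O(q)$ times approximates $y^2$ within $c\delta$, with parameters $O(W)$.
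The identity $yy'=2\{(y+y')/2\}^2-(y^2+y'^2)/2$, with clipping to $[0,1]$ after each
product, gives a number $\mu\in[0,1]$ within $\delta$ of $u(x)^\alpha$. Output
$\{\mu+b(x)-1\}_+=b(x)\mu$ and apply (i).
\end{proof}

\end{document}
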